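\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Drinfeld--Sokolov hierarchies modulo $p$\\ and an arithmetic characterization of topological tau-functions}
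\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a simple Lie algebra. We prove that, modulo almost every prime $p$, the $p$-th iterate of a Drinfeld--Sokolov flow of $\g$-type is another flow of the hierarchy. This gives congruences for all multi-point correlation functions. We then ask for which tau-functions the Taylor coefficients of $d\log\tau$ have only finitely many primes in their denominators. Among non-constant polynomial initial data with regular leading term, this happens exactly for the topological solution and its translates and rescalings. For the KdV hierarchy with rational initial data, it happens exactly for the bispectral potentials of Duistermaat and Gr\"unbaum.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The hierarchy and its correlation functions}

We use the normalizations of Bertola, Dubrovin and Yang \cite{BDY}. Let $\g$ be a complex simple Lie algebra of rank $n$, with Coxeter number $h$, exponents $m_1=1,\dots,m_n=h-1$ and normalized invariant form $(\cdot|\cdot)$. Put $d_a=m_a+1$ and $\eta_{ab}=\delta_{a+b,n+1}$. The loop algebra $\g((\lambda^{-1}))$ carries the principal degree, with $\deg\lambda=h$. We write $\mathfrak b=\g^{\le0}$ and $\fn=\g^{<0}$. The symbols $(\cdot)_+$, $(\cdot)_-$ and $\res_\lambda$ stand for the polynomial part in $\lambda$, the remaining part, and the coefficient of $\lambda^{-1}$.

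Let $\Lambda=I_++\lambda E_{-\theta}$ be the cyclic element. Its centralizer $\HH$ is abelian. It is spanned by elements $\Lambda_j$ of degree $j\in E=\bigsqcup_a(m_a+h\ZZ)$, where
\[
\Lambda_1=\Lambda,\qquad \Lambda_{j+h}=\lambda\Lambda_j,\qquad (\Lambda_{m_a}|\Lambda_{m_b})=h\,\eta_{ab}\,\lambda .
\]
The positive part of $E$ is denoted by $E_+$. In the lowest weight gauge $\V=\mathrm{Span}\{\gamma^1,\dots,\gamma^n\}$, with $\deg\gamma^a=-m_a$ and $\gamma^n=E_{-\theta}$, the Lax operator is
\[
\LL=\p_x+\Lambda+q,\qquad q=\sum_{a=1}^n u_a\gamma^a .
\]
Differential polynomials in the $u_a$ are graded by \emph{weight}: $u_a$ has weight $d_a$ and $\p_x$ has weight $1$.

Let $R_1,\dots,R_n$ be the basic resolvents of $\LL$. They commute with $\LL$, and $R_a=\Lambda_{m_a}$ when $q=0$. Put $P_j=\lambda^kR_a$ for $j=m_a+kh$. The flows of the Drinfeld--Sokolov (DS) hierarchy \cite{DS} are the commuting derivations $\p_j=\p/\p T_j$, $j\in E_+$, given by
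\[
\p_j\LL=[B_j,\LL],\qquad B_j=(P_j)_++n_j .
\]
Here $n_j$ is the unique $\fn$-valued differential polynomial for which the right hand side lies in $\V$. One has $\p_1=-\p_x$, and $x$ is identified with $-T_1$. The definition of the tau-function in \cite{BDY} can be written as
\begin{equation}\label{Omega}
\p_i\p_j\log\tau=\Omega_{i,j}:=\res_\lambda\bigl(P_i\,\big|\,\p_\lambda(P_j)_+\bigr).
\end{equation}
We shall use two further results of \cite[Sections 2.3 and 4.1]{BDY}:
\begin{align}
&(P_i|\p_\lambda P_j)=j\,\eta_{ab}\,\lambda^{k+l},\qquad i=m_a+kh,\quad j=m_b+lh, \label{pair}\\
&r_a:=\Omega_{1,m_a}=-\tfrac{m_a}{h}\,u_a+(\text{a differential polynomial in }u_1,\dots,u_{a-1}). \label{miura}
\end{align}

For $X=\sum c_j\Lambda_j\in\HH^{>0}$ we define $\p_X$, $P_X$, $B_X$ and $\Omega_{X,Y}$ by linearity. The multi-point correlation functions are
\[
\langle\langle X_1\cdots X_N\rangle\rangle=\p_{X_1}\cdots\p_{X_N}\log\tau,\qquad N\ge2 .
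\]

\subsection{Denominators of tau-functions}

All the data above are defined over a ring $\OO=\OO_K[1/N_0]$, where $K$ is a number field and $N_0$ is a positive integer; see Section \ref{s-int}. We allow $K$ and $N_0$ to be enlarged finitely many times. Put $\A=\OO[u_a^{(k)}]$. We shall see that all correlation functions belong to $\A$.

An initial datum $q(x)$ with coefficients in $K[[x]]$ determines a unique formal solution. We normalize $F=\log\tau$ to have no constant or linear term, and we put $F_j=\p F/\p T_j$.

\begin{definition}
A family of power series has \emph{bounded denominators} if all coefficients of all its members lie in one ring $\OO_K[1/N]$. A tau-function has bounded denominators if the family $(F_j)_{j\in E_+}$ does.
\end{definition}

The coefficients of $F_j$ are correlators divided by factorials, so this condition asks for much more than integrality of the correlators. It is the kind of integrality enjoyed by generating functions of rooted maps. One has to take a derivative of $F$: for the Witten--Kontsevich tau-function, $F$ contains the series $-\frac1{24}\log(1-t_1)$ and $\tau$ contains the series $\exp(t_0^3/6)$.

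The resolvent method applies to every solution of the hierarchy, but only a few solutions are known to count geometric objects. Dubrovin, Yang and Zagier \cite{DYZ2} found strong integrality properties of the one-point invariants of the topological solution. Our main question is the converse one: \emph{does integrality single out the topological solution?}

\subsection{Main results}

Let $\fp$ be a prime of $\OO$, of residue characteristic $p$. Modulo $\fp$ the loop algebra has a $p$-th power map, defined by $\ad X^{[p]}=(\ad X)^p$. This map preserves $\HH$ and multiplies degrees by $p$. In type $A$ one has $\Lambda_j=\Lambda^j$ and $\Lambda_j^{[p]}=\Lambda_{pj}$.

\begin{theorem}\label{thm-frob}
Let $X,X'\in\HH^{>0}$ have coefficients in $\OO$, and suppose that $X'\equiv X^{[p]}\pmod\fp$. Then
\[
\p_X^{\,p}\equiv\p_{X'}\pmod\fp
\]
as operators on $\A$. Moreover, for $k,N\ge1$ and any $Y_1,\dots,Y_N\in\HH^{>0}$ with coefficients in $\OO$,
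\begin{equation}\label{gauss}
\langle\langle\,\underbrace{X\cdots X}_{p^k}\,Y_1\cdots Y_N\rangle\rangle\equiv
\langle\langle\,\underbrace{X'\cdots X'}_{p^{k-1}}\,Y_1\cdots Y_N\rangle\rangle\pmod{\fp^k\A}.
\end{equation}
\end{theorem}

For example, the KdV flow $\p_3u=\frac14(u_{xxx}-6uu_x)$ is congruent to $u_{xxx}$ modulo $3$. Since $\p_x^p$ annihilates $\OO[[x]]$ modulo $p$, every initial datum with coefficients in $\OO[[x]]$ becomes, modulo $\fp$, a stationary point of the flow $\Lambda^{[p]}$.

Now let the $u_a(x)$ be polynomials, not all constant. Put $\mu=\max_a(\deg u_a)/d_a$, and let $c_a$ be the coefficient of $x^{\mu d_a}$ in $u_a$ (zero if $\mu d_a\notin\ZZ$). We say that the datum has \emph{regular leading term} if $I_++\sum c_a\gamma^a$ is regular semisimple. This holds, for instance, when the maximum is attained only at $a=n$. For $\g=A_1$ it always holds.

\begin{theorem}\label{thm-top}
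Let $\g$ be any simple Lie algebra. Consider a non-constant polynomial initial datum with algebraic coefficients and regular leading term. Its tau-function has bounded denominators if and only if $u_1,\dots,u_{n-1}$ are constant and $u_n$ has degree one.
\end{theorem}

The topological solution has $u_1=\dots=u_{n-1}=0$ and $u_n=bx$ with $b\neq0$ \cite[Section 4.2]{BDY}. The other solutions in the theorem are obtained from it by a rescaling and a translation of the primary times $T_{m_a}$; see \eqref{fixed}. So within this class of data, integrality forces the string equation.

For $\g=A_1$ we can treat all rational data. The hierarchy is then the KdV hierarchy of the operator $\p_x^2-u$. A \emph{rational Darboux transformation} is a map $u\mapsto u-2v'$, where $v$ is a rational function with $v'+v^2=u$.

\begin{theorem}\label{thm-kdv}
Let $u\in\overline{\mathbb Q}(x)$ be regular at $x=0$, and let $\tau$ be the KdV tau-function with initial datum $u$. The following are equivalent.
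\begin{itemize}
\item[(a)] The single series $F_1(\bT)$ has bounded denominators.
\item[(b)] The tau-function has bounded denominators.
\item[(c)] For almost all $\fp$, every conserved density satisfies $\p_x^{p-1}\Omega_{1,j}[u]\equiv0\pmod\fp$.
\item[(d)] Up to a translation of $x$ and an additive constant, either $u=bx$, or $u$ is obtained from some $c/x^2$ by finitely many rational Darboux transformations defined over $\overline{\mathbb Q}$.
\end{itemize}
\end{theorem}

By the theorem of Duistermaat and Gr\"unbaum \cite{DG}, the potentials in (d) are the bispectral ones. They include the initial data of the Witten--Kontsevich tau-function, of the generalized Br\'ezin--Gross--Witten tau-functions, and of the Adler--Moser polynomials.

\subsection{Applications to topological gravity}

The partition function of FJRW invariants of $\g$-type is the tau-function of the topological solution \cite{FSZ,FJR,LRZ}; we follow the account in \cite[Section 1.4]{BDY}. The insertion $\tau_{ak}$ corresponds to $\p_{m_a+kh}$ divided by the Pochhammer symbol $(m_a/h)_{k+1}$, up to a sign and a power of $\sqrt{-h}$. Hence the ``if'' part of Theorem \ref{thm-top} gives the following.

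\begin{corollary}
For each $\g$ there is an integer $N$ such that all the numbers
\[
\Bigl(\frac{m_a}{h}\Bigr)_{k+1}\ \prod_{b,l}\frac{(m_b/h)_{l+1}^{\,\nu_{bl}}}{\nu_{bl}!}\ \Bigl\langle\tau_{ak}\prod_{b,l}\tau_{bl}^{\,\nu_{bl}}\Bigr\rangle^{\g},\qquad \sum_{b,l}\nu_{bl}\ge1,
\]
are integral over $\ZZ[1/N]$, in every genus.
\end{corollary}

Combining Theorem \ref{thm-kdv} with a theorem of Domrin, we obtain a characterization of the Witten--Kontsevich solution in which nothing is assumed about the form of the initial datum.

\begin{corollary}\label{cor-wk}
Let $u(\bT)$ be a solution of the KdV hierarchy with rational Taylor coefficients, and let $u(x)$ be its initial datum. Assume that
\begin{itemize}
\item[(i)] $F_1$ has bounded denominators, and $Nu(Nx)\in\ZZ[[x]]$ for some $N\geq1$;
\item[(ii)] the restriction of $u(\bT)$ to the $(T_1,T_3)$-plane converges near the origin.
\end{itemize}
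Then either $u(x)$ has degree one, so that the solution is the Witten--Kontsevich solution up to rescaling and translation, or $u(x)$ is a constant plus an Adler--Moser potential.
\end{corollary}

\paragraph{Earlier work.} In type $A$, the model for Theorem \ref{thm-frob} is the congruence $p_j^p\equiv p_{pj}$ between power sums, and Sato's theory over $p$-adic rings goes back to Anderson \cite{An}. Our proof uses $p$-curvature \cite{Ka}, which Joshi and Roffelsen \cite{JR} have recently applied to Painlev\'e equations. For ordinary differential equations, bounded denominators are expected to force algebraicity; see Lam and Litt \cite{LL}. In Theorem \ref{thm-top} the solutions are divergent series, and the string equation takes the place of algebraicity. The importance of bispectrality for explicit KdV tau-functions was stressed in \cite{DYZ1}. Residues of the KdV densities were studied by Treves \cite{Tr}. The Darboux reduction in Section \ref{s-res} follows \cite{DG}, and Section \ref{s-prop} uses the Riemann--Hilbert description of KP solutions due to Takasaki and Takebe \cite{TT}.

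\begin{remark}
In rank $n\ge2$ we do not classify rational data, or polynomial data with non-regular leading term. Example \ref{ex} shows that the regularity assumption in Theorem \ref{thm-top} cannot be dropped. That example satisfies a string equation of another order, and we do not know whether bounded denominators always imply such an equation.
\end{remark}

\paragraph{Organization of the paper.} Theorem \ref{thm-frob} is proved in Section \ref{s2} and Theorem \ref{thm-top} in Section \ref{s3}. Section \ref{s4} contains the proofs of Theorem \ref{thm-kdv} and Corollary \ref{cor-wk}.

\section{Drinfeld--Sokolov hierarchy modulo $p$}\label{s2}

\subsection{Dressing without denominators}\label{s-int}

Let $\g_\OO$ be the $\OO$-span of a Chevalley basis, and let $\mathfrak L^k$ be the part of degree $k$ of $\g_\OO[\lambda^{\pm1}]$. We choose $\OO$ so that the following hold.
\begin{itemize}
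\item[1.] The elements $I_+$, $\gamma^a$, $\Lambda_j$ are defined over $\OO$. The Killing form of $\g_\OO$ is unimodular, and the integers $2,\dots,h$ are units.
\item[2.] $\mathfrak L^k=\HH^k\oplus\mathcal I^k$, where $\HH^k$ is the $\OO$-span of the $\Lambda_j$ of degree $k$ and $\mathcal I^k=[\Lambda,\mathfrak L^{k-1}]$. The map $\ad\Lambda:\mathcal I^{k-1}\to\mathcal I^k$ is bijective.
\item[3.] $\mathfrak b_\OO=\V_\OO\oplus[I_+,\fn_\OO]$, and $\ad I_+$ is injective on $\fn$ modulo every prime.
\item[4.] The transformation \eqref{miura} and its inverse are defined over $\OO$.
\end{itemize}
Each statement holds over $\overline{\mathbb Q}$. Since $\mathfrak L^{k+h}=\lambda\mathfrak L^k$, they amount to finitely many conditions, so such a ring exists. By condition 2, the centralizer of $\Lambda$ modulo $\fp$ is the reduction of $\HH$.

The usual dressing transformation $e^{\ad U}$ involves all factorials. We replace it by a product of elements of the adjoint Chevalley group $G$. All loops are viewed as operators in the adjoint representation.

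\begin{lemma}\label{dress}
There is $m\in G(\A[[\lambda^{-1}]])$, equal to $1$ plus terms of negative principal degree, such that
\begin{equation}\label{dress1}
m^{-1}\LL\, m=\p_x+\Lambda+H,\qquad P_j=m\Lambda_jm^{-1},
\end{equation}
where $H\in\HH^{<0}$ has coefficients in $\A$. The quantities $P_j$, $B_j$, $\Omega_{i,j}$ have coefficients in $\A$. For $X\in\HH^{>0}$ defined over $\OO$,
\begin{equation}\label{dress2}
m^{-1}(\p_X-B_X)\,m=\p_X-X+H_X,
\end{equation}
where $H_X\in\HH^{<0}$ has coefficients in $\A$.
\end{lemma}

\begin{proof}
Every $Z\in\mathfrak L^{-k-1}\otimes\A$, $k\ge0$, is the leading term of a finite product of root elements $x_\alpha(f\lambda^{-s})$ and torus elements $\alpha^\vee(1+f\lambda^{-s})$, with $f\in\A$. Conjugation by this product adds $[\Lambda,Z]$ to the component of degree $-k$ of the operator, and does not change the higher components. By condition 2 we can remove the $\mathcal I$-components one degree at a time. The resulting infinite product $m$ satisfies the first equation in \eqref{dress1}. It can be chosen homogeneous, and equal to $1$ when $q=0$. Then $m\Lambda_{m_a}m^{-1}$ is a resolvent that reduces to $\Lambda_{m_a}$ at $q=0$, so it equals $R_a$.

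Thus $P_j$ and $\Omega_{i,j}$ are defined over $\A$. So is $n_j$, which is found degree by degree using condition 3.

Since $B_X-P_X$ has negative degree, the left hand side of \eqref{dress2} equals $\p_X-X+S$ with $S$ of negative degree. It commutes with $\p_x+\Lambda+H$. Therefore the $\mathcal I$-component $S'$ of $S$ satisfies $\p_xS'=[S',\Lambda+H]$. The term of highest degree in $S'$ would commute with $\Lambda$, so $S'=0$.
\end{proof}

\begin{lemma}\label{omegaH}
For $X,Y\in\HH^{>0}$,
\[
\Omega_{X,Y}=\p_X\res_\lambda(Y|m^{-1}\p_\lambda m)-\res_\lambda(Y|\p_\lambda H_X).
\]
\end{lemma}

\begin{proof}
By \eqref{dress2}, $\p_Xm\cdot m^{-1}=-(P_X)_-+n_X+mH_Xm^{-1}$. Also
\[
\p_X(m^{-1}\p_\lambda m)=m^{-1}\,\p_\lambda(\p_Xm\cdot m^{-1})\,m .
\]
Pair this with $Y$ and take the residue. The term $-(P_X)_-$ contributes
\[
-\res_\lambda\bigl(P_Y\,\big|\,\p_\lambda(P_X)_-\bigr)=\res_\lambda\bigl(\p_\lambda(P_Y)_+\,\big|\,P_X\bigr)=\Omega_{X,Y}.
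\]
The term $n_X$ does not depend on $\lambda$. The last term contributes $\res_\lambda(Y|\p_\lambda H_X)$, because $[Y,H_X]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-frob}}

We work over $\bar\A=\A/\fp\A$ and raise both sides of \eqref{dress2} to the power $p$. By Jacobson's formula,
\[
(\p_X-B_X)^p=\p_X^p-\widetilde B,\qquad \widetilde B\in\g\otimes\bar\A[\lambda].
\]
Since $\HH$ is abelian, the same formula gives
\[
(\p_X-X+H_X)^p=\p_X^p-X^{[p]}+H_X^{[p]}+\p_X^{p-1}H_X .
\]
The operator $\delta=\p_X^p-\p_{X'}$ is a derivation of $\bar\A$ commuting with $\p_x$. Subtracting \eqref{dress2} for $X'$, we obtain
\begin{equation}\label{delta}
m^{-1}(\delta-C)\,m=\delta+H_*,\qquad C=\widetilde B-B_{X'},\qquad H_*=H_X^{[p]}+\p_X^{p-1}H_X-H_{X'} .
\end{equation}
Both $H_*$ and $m^{-1}\delta(m)$ have negative principal degree. Hence so does $C$. But $C$ is polynomial in $\lambda$, so it takes values in $\fn$.

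The operators $\p_X-B_X$ and $\p_{X'}-B_{X'}$ commute with $\LL$, and therefore so does $\delta-C$. Thus
\[
\delta q=-\p_xC+[C,I_++q].
\]
Suppose that $C\ne0$, and let $C^{\rm top}$ be its component of highest degree. The highest component of the right hand side is $[C^{\rm top},I_+]$. By condition 3 it is non-zero and does not lie in $\V$. This contradicts $\delta q\in\V$. So $C=0$ and $\delta q=0$, which gives $\delta=0$. By \eqref{delta} we also have $H_*=0$.

Lemma \ref{omegaH} now gives, modulo $\fp$,
\[
\p_X^{p-1}\Omega_{X,Y}-\Omega_{X',Y}=\res_\lambda\bigl(Y\,\big|\,\p_\lambda H_X^{[p]}\bigr).
\]
The series $H_X^{[p]}$ involves only those $\Lambda_j$ with $p\mid j$. By \eqref{pair} at $q=0$, the right hand side vanishes. Hence
\begin{equation}\label{frob2}
\p_X^{p-1}\Omega_{X,Y}\equiv\Omega_{X',Y}\pmod\fp .
\end{equation}

Consider the torsion-free $\OO$-module $\A\oplus\OO\varphi$, on which the flows act by $\p_X\varphi=\Omega_{X,Y_1}$. They commute on it, and we have shown that $\p_X^p\equiv\p_{X'}$ there. For commuting operators, $a\equiv b\pmod\fp$ implies $a^{p^{k-1}}\equiv b^{p^{k-1}}\pmod{\fp^k}$. Apply this to the element $\p_{Y_2}\cdots\p_{Y_N}\varphi$ to get \eqref{gauss}. \qed

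\section{Proof of Theorem \ref{thm-top}}\label{s3}

\subsection{String and dilaton equations}

In this subsection $u_1,\dots,u_{n-1}$ are constant and $u_n=bx+\mathrm{const}$ with $b\ne0$. We enlarge $\OO$ so that it contains these constants and $b^{-1}$. Our aim is to show that $F_j\in\OO[[\bT]]$ for all $j$.

\begin{lemma}\label{sym}
Let $\delta$ be a derivation of $\A$ with $[\delta,\p_j]=\sum_kc_{jk}\p_k$, where the $c_{jk}$ are constants. Suppose that for some solution, $\delta f=\sum_k\alpha_k\p_kf$ at $\bT=0$ for all $f\in\A$. Then along this solution
\[
\delta f=\sum_k\Bigl(\alpha_k-\sum_jc_{jk}T_j\Bigr)\p_kf .
\]
\end{lemma}

\begin{proof}
Let $\Delta f$ be the difference of the two sides. Then $\p(\Delta f)/\p T_i=\Delta(\p_if)$, and $\Delta f$ vanishes at $\bT=0$ for every $f$. So all Taylor coefficients of $\Delta f$ vanish.
\end{proof}

We adopt the convention that $\p_j$, $F_j$ and $\Omega_{i,j}$ are zero when an index is negative. Put $\epsilon_{ij}=\eta_{ab}$ if $i=m_a$ and $j=m_b$, and $\epsilon_{ij}=0$ otherwise.

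Let $e=\p/\p u_n$. The operator $\LL$ depends on $\lambda$ and $u_n$ only through their sum. Hence $(e-\p_\lambda)R_a$ is a resolvent, and so it is a combination of the $R_b$ with coefficients depending only on $\lambda$. Pair it with $R_c$. We have $(R_c|eR_a)=0$ by \eqref{dress1}, so \eqref{pair} gives
\[
eP_j=\p_\lambda P_j-\tfrac jh\,P_{j-h}.
\]
Substituting into \eqref{Omega}, and using \eqref{pair} and $R_a=O(\lambda)$ for the terms with a negative index, we find
\begin{equation}\label{galileo}
e\,\Omega_{i,j}=-\tfrac ih\,\Omega_{i-h,j}-\tfrac jh\,\Omega_{i,j-h}-\tfrac{ij}h\,\epsilon_{ij}.
\end{equation}
Since $\p_jr_a=\p_1\Omega_{j,m_a}$, it follows that $[e,\p_j]=-\frac jh\p_{j-h}$.

At the initial datum, $e=-b^{-1}\p_1$. By Lemma \ref{sym},
\[
e=-b^{-1}\p_1+\sum_{j>h}\tfrac jh\,T_j\p_{j-h}
\]
along the solution. Together with \eqref{galileo}, this shows that the left hand side of
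\begin{equation}\label{string}
-b^{-1}\Omega_{1,i}+\sum_{j>h}\tfrac jh\,T_j\Omega_{j-h,i}+\tfrac ih\,F_{i-h}+\tfrac ih\sum_jj\,\epsilon_{ij}T_j=-b^{-1}\Omega_{1,i}\big|_{\bT=0}
\end{equation}
is annihilated by every $\p/\p T_k$. So \eqref{string} holds; it is the differentiated string equation. For $i=m_a$ it reads
\begin{equation}\label{fixed}
r_a=r_a\big|_{\bT=0}+\frac{b\,m_a(h-m_a)}{h}\,T_{m_{n+1-a}}+\frac bh\sum_{j>h}j\,T_j\,\Omega_{j-h,m_a}.
\end{equation}
The $\Omega_{j-h,m_a}$ are polynomials over $\OO$ in the $x$-derivatives of $r_1,\dots,r_n$. Thus \eqref{fixed} determines $r_a$ by induction on the total degree in the times $T_j$, $j>h$, and no division occurs. We conclude that $r_a\in\OO[[\bT]]$, and hence that all $\Omega_{i,j}\in\OO[[\bT]]$. Now \eqref{string} gives
\begin{equation}\label{half1}
(i+h)F_i\in\OO[[\bT]].
\end{equation}

Next let $\mathcal E$ be the derivation that multiplies a homogeneous element by its weight. Then $[\mathcal E,\p_j]=j\p_j$ and $\mathcal E\,\Omega_{i,j}=(i+j)\Omega_{i,j}$. On the $x$-axis, \eqref{fixed} shows that $r_1,\dots,r_{n-1}$ are constant and $r_n$ is linear. It also shows that $\p_{h+1}r_a=\frac{b(h+1)}hr_a$ there, and that $\p_{m_{n+1-a}}$ translates $r_a$ by a unit of $\OO$. So at $\bT=0$ the derivation $\mathcal E-\frac hb\p_{h+1}$ annihilates all $r_a^{(k)}$ with $k\ge1$, and is an $\OO$-linear combination of the primary flows. Thus $\mathcal E=\sum\alpha_j\p_j$ at $\bT=0$, with $\alpha_j\in\OO$.

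By Lemma \ref{sym}, $\mathcal E=\sum_j(\alpha_j-jT_j)\p_j$ along the solution. Applying this to $\Omega_{i,k}$, we see that
\[
\sum_j(\alpha_j-jT_j)\,\Omega_{i,j}-iF_i
\]
is a constant, which lies in $\OO$. Hence $iF_i\in\OO[[\bT]]$. Since $h$ is a unit, this and \eqref{half1} give $F_i\in\OO[[\bT]]$. The ``if'' part of Theorem \ref{thm-top} is proved.

\subsection{The cameral curve of the leading term}

For the converse we need the following theorem of Andr\'e \cite[Chapter VIII]{And}; see also \cite{CC,Bo}.

\medskip
\noindent\textbf{Theorem (Andr\'e).} \emph{If $f\in K[[x]]$ is algebraic over $K(x)$ and $\int_0^xf\,dx$ has bounded denominators, then $\int_0^xf\,dx$ is algebraic.}
\medskip

Suppose that the tau-function has bounded denominators. Put $q^0(x)=\sum c_ax^{\mu d_a}\gamma^a$. A superscript $0$ on a differential polynomial will mean that all derivatives of the $u_a$ are set to zero.

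For $j=m_a+kh\in E_+$, write $\Lambda_{-j}=\lambda^{-k-1}\Lambda_{m_{n+1-a}}$. By \eqref{dress1},
\[
(m^0)^{-1}(\Lambda+q)\,m^0=\Lambda+\sum_{j\in E_+}y_j(u)\Lambda_{-j},
\]
where $y_j$ is a polynomial of weight $j+1$ in $u_1,\dots,u_n$. We have $\Omega_{1,j}=\res_\lambda(P_j|E_{-\theta})$ and $E_{-\theta}=\p_\lambda(\Lambda+q)$. Differentiating the last display in $\lambda$ and using \eqref{pair}, we get
\[
\Omega_{1,j}^0=-j\,y_j .
\]

Let $C_j$ be the value of $\Lambda_j$ at $\lambda=1$. These elements span a Cartan subalgebra $\mathfrak t$, and there are only finitely many distinct ones. Define
\[
y(x)=C_1+\sum_{j\in E_+}y_j(c)\,x^{\mu(j+1)}\,C_{-j}\in\mathfrak t[[x]].
\]
Choose basic invariant polynomials $\Theta_1,\dots,\Theta_n$ of degrees $d_a$. By homogeneity they can be normalized so that $\Theta_a(\Lambda+q)=\Theta_a(I_++q)+\delta_{an}\lambda$. Substituting $q=q^0(x)$ and $\lambda=1$, which is legitimate in the $x$-adic topology, we obtain
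\begin{equation}\label{cameral}
\Theta_a\bigl(y(x)\bigr)=\pi_ax^{\mu d_a}+\delta_{an},\qquad \pi_a=\Theta_a\Bigl(I_++\sum_bc_b\gamma^b\Bigr).
\end{equation}
Therefore the coordinates of $y$ are algebraic functions, integral over $\mathbb C[x]$. Let $\Sigma$ be the compact Riemann surface of $(x,y)$. Consider the $\mathfrak t$-valued differential
\[
\omega=y\,dx-\frac x\mu\,dy=\Bigl(C_1+\sum_{j\in E_+}\Omega_{1,j}^0(c)\,x^{\mu(j+1)}\,C_{-j}\Bigr)dx .
\]

\begin{lemma}
The differential $\omega$ is exact on $\Sigma$.
\end{lemma}

\begin{proof}
On the initial datum, a differential monomial of weight $w$ containing $s$ derivatives has degree at most $\mu(w-s)-s$ in $x$. So $\Omega^0_{1,j}(c)$ is the coefficient of $x^{\mu(j+1)}$ in $\Omega_{1,j}$. Since $\p_xF_j=-\Omega_{1,j}$, the number
\[
\frac{\Omega^0_{1,j}(c)}{\mu(j+1)+1}
\]
is, up to sign, a Taylor coefficient of $F_j$. Hence the primitive of $\omega$ has bounded denominators. By Andr\'e's theorem it is algebraic. Taking a trace, we see that $\omega$ is exact on $\Sigma$.
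\end{proof}

The first expression for $\omega$ shows that it has no pole over finite $x$, and the second shows that $\omega\neq0$. Let $J(y)$ be the differential of $(\Theta_1,\dots,\Theta_n)$ at $y\in\mathfrak t$. By \eqref{cameral} and Euler's identity,
\[
J(y)\,\omega=(0,\dots,0,h)^{t}\,dx .
\]
At a point of $\Sigma$ over $x=\infty$ we have $y\sim x^\mu y_\infty$, with $\Theta_a(y_\infty)=\pi_a$. The leading term is regular, so $J(y_\infty)$ is invertible. The last row of $J$ is homogeneous of degree $h-1$. Therefore
\[
\omega\sim\xi\,x^{-\mu(h-1)}\,dx,\qquad 0\neq\xi\in\mathfrak t .
\]
If $\mu(h-1)>1$, then $\omega$ is a non-zero holomorphic differential on $\Sigma$. If $\mu(h-1)=1$, then it has a non-zero residue. Both cases contradict the lemma, so $\mu<1/(h-1)$.

For $a<n$ we have $d_a\le h-1$, and so $\deg u_a<1$. Also $\deg u_n<h/(h-1)\le2$. The datum is not constant, so $\deg u_n=1$. Theorem \ref{thm-top} is proved. \qed

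\section{Proof of Theorem \ref{thm-kdv}}\label{s4}

In this section we reverse the sign of $x$, so that $x=T_1$, and we write $\p=\p_x$. In type $A_{r-1}$ the DS hierarchy is the Gelfand--Dickey hierarchy
\[
\p_jL=[(Q^j)_+,L],\qquad Q=L^{1/r},\qquad \Omega_{1,j}=\res_\p Q^j,
\]
for a scalar operator $L=\p^r+f_{r-2}\p^{r-2}+\dots+f_0$; see \cite{DS,Di}. For pseudo-differential operators, $(\cdot)_\pm$ refers to powers of $\p$. We shall use the standard identity
\begin{equation}\label{adler}
\res_\p[a\p^{-i},b\p^k]=-\binom ks\,\p\sum_{l=0}^{s-1}(-1)^la^{(s-1-l)}b^{(l)},\qquad s=k-i+1,\quad k\ge i\ge1 .
\end{equation}
The only other non-zero residues of commutators of monomials are the opposite ones. So the residue of any commutator is the derivative of a differential polynomial, with integer coefficients, in the coefficients of the two operators.

\subsection{From the initial datum to all times}\label{s-prop}

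\begin{proposition}\label{prop}
Let $L$ have coefficients in $\OO[[x]]$. Then all $F_j$ lie in $\OO[[\bT]]$ if and only if every $\res_\p Q^j$ has a primitive in $\OO[[x]]$.
\end{proposition}

\begin{proof}
The ``only if'' part is clear. For the converse, let $S=1+O(\p^{-1})$ be a dressing operator of the solution:
\[
Q=S\p S^{-1},\qquad \p_jS=-(Q^j)_-S,\qquad Se^{xz}=w(\bT,z)\,e^{xz}.
\]
We normalize it by $w(0,z)=1$. Then
\[
X:=SxS^{-1}=x+\sum_{k\ge1}v_kQ^{-k-1},\qquad \sum_{k\ge1}v_kz^{-k-1}=\p_z\log w ,
\]
and $[Q,X]=1$. Expanding $(Q^j)_-$ in powers of $Q$, we see that $\p_jv_k$ is an element of $\A$ of weight $j+k$.

\smallskip
\emph{Step 1: $F_k=v_k+e_k+\mathrm{const}$ with $e_k\in\A$.} Here $F_k=0$ if $r\mid k$. By \eqref{adler}, for any operator $Z$ we have $\res_\p[Q,Z]=\p\beta(Z)$. The expression $\beta(Z)$ is $\res_\p Z$ plus an $\A$-linear combination of the coefficients of $Z_+$ and their derivatives.

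Since $\beta(Q^s)$ is a constant of weight $s+1$, it equals $\delta_{s,-1}$. So for a function $\phi$, the difference $\beta(\phi Q^s)-\delta_{s,-1}\phi$ is an $\A$-linear combination of $\phi',\phi'',\dots$. Therefore
\[
\res_\p Q^k=\res_\p[Q,XQ^k]=\p(v_k+e_k),
\]
with $e_k\in\A$ of weight $k$. The element $\Omega_{j,k}-\p_jv_k-\p_je_k$ of $\A$ has positive weight and zero $x$-derivative, so it vanishes. This proves the claim.

\smallskip
\emph{Step 2: the data at $T_{>1}=0$.} Let $S_0,X_0,Q_0$ be the values of $S,X,Q$ there, and put $\mathcal P=\OO[[x]]((\p^{-1}))$. By Step 1, the hypothesis and $v_k(0)=0$, both $X_0$ and $Q_0$ lie in $\mathcal P$.

Conjugation by $S_0$ is the substitution $(x,\p)\mapsto(X_0,Q_0)$. It preserves $\mathcal P$, and it differs from the identity by a map that lowers the order. So its inverse also preserves $\mathcal P$. Hence
\[
g=S_0^{-1}xS_0=x+O(\p^{-1}),\qquad f=S_0^{-1}\p S_0=\p+O(\p^{-1})
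\]
lie in $\mathcal P$.

\smallskip
\emph{Step 3: all times.} Put $\xi=\sum_{j>1}T_j\p^j$. The operator $Y=Se^\xi S_0^{-1}$ satisfies $\p_jY=(Q^j)_+Y$ for $j>1$, and $Y=1$ at $T_{>1}=0$. So its Taylor coefficients in $T_{>1}$, and those of $Y^{-1}$, are differential operators.

The series $g_\bT=e^\xi ge^{-\xi}$ and $f_\bT=e^\xi fe^{-\xi}$ are obtained from $g$ and $f$ by the substitution
\[
x\mapsto x+\sum_{j>1}j\,T_j\,\p^{j-1}.
\]
This substitution involves no division, so their Taylor coefficients lie in $\mathcal P$. We have $YxY^{-1}=g_\bT(X,Q)$ and $Y\p Y^{-1}=f_\bT(X,Q)$. Therefore
\begin{equation}\label{RH}
g_\bT(X,Q)_-=0,\qquad f_\bT(X,Q)_-=0 .
\end{equation}

Fix a non-constant monomial in $T_{>1}$, and let $\dot X,\dot Q$ be its coefficients in $X,Q$. Both have negative order. Assume that the coefficients of all monomials of lower degree lie in $\mathcal P$. Then \eqref{RH} gives
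\[
(\dot X,\dot Q)+\mathcal K(\dot X,\dot Q)\in\mathcal P\oplus\mathcal P ,
\]
where $\mathcal K$ is the linearization of $(g-x,\,f-\p)$ at $(X_0,Q_0)$. The map $\mathcal K$ is defined over $\OO$ and lowers the maximum of the two orders. Hence $\dot X,\dot Q\in\mathcal P$.

By induction, $X$ and $Q$ have coefficients in $\OO[[\bT]]$. So do $v_k$ and $e_k$, and Step 1 gives $F_k\in\OO[[\bT]]$.
\end{proof}

\begin{example}\label{ex}
Let $r=4$, $P=\p^2+x$ and $L=P^2+\p$. Then $[L,P]=1$, so $[Q,P]=\frac14Q^{-3}$ and $\res_\p Q^j=4\res_\p[Q,PQ^{j+3}]$. By \eqref{adler} and Proposition \ref{prop}, the tau-function has bounded denominators. The leading term of this datum has symbol $(\zeta^2+x)^2$, so it is not regular.
\end{example}

\subsection{The spectral curve modulo $p$}

From now on $L=\p^2-u$. Put $G_0=1$ and $G_k=\Omega_{1,2k-1}$. The series $G=\sum_{k\ge0}G_k\lambda^{-k}$ is the upper right entry of the resolvent $R_1$. The other entries are $\pm\frac12G'$ and $(\lambda+u)G-\frac12G''$. We have
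\begin{gather}
4\lambda G'=G'''-4uG'-2u'G, \label{third}\\
(\lambda+u)G^2-\tfrac12GG''+\tfrac14G'^2=\lambda. \label{quad}
\end{gather}

\begin{lemma}\label{cusp}
Let $f$ be a monic polynomial of degree $2\ell+1$ over an algebraically closed field of odd characteristic $p$. Suppose that $Af^{(p-1)/2}$ is the derivative of a polynomial whenever $A$ is a polynomial of degree at most $\ell$. Then $f$ has only one root.
\end{lemma}

\begin{proof}
Suppose that $\beta$ is a root of even multiplicity $2i$. Then $(\lambda-\beta)^{i-1}f^{(p-1)/2}$ vanishes at $\beta$ to order exactly $ip-1$, so it is not a derivative. Thus all multiplicities are odd.

Write $f=f_1D^2$ with $f_1$ squarefree of degree $2s+1$, and put $M=f_1^{(p-1)/2}$. Taking $A$ divisible by $D$, we see that $AM$ is a derivative whenever $\deg A\le s$. We must show that $s=0$.

By adding a polynomial in $\lambda^p$, we can make the primitive of $AM$ vanish at all roots of $f_1$. It then vanishes there to order at least $(p+1)/2$. So it has the form $Zf_1^{(p+1)/2}$, where $Z$ is a polynomial and
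\[
A=\Phi(Z):=f_1\,\p_\lambda Z+\tfrac12\,Z\,\p_\lambda f_1 .
\]

Suppose that $s\ge1$. The coefficient of $\lambda^{\deg Z+2s}$ in $\Phi(Z)$ is a non-zero multiple of $\deg Z+s+\frac12$. So if $Z\ne0$ and $\deg\Phi(Z)\le s$, then $\deg Z\equiv\deg M\pmod p$. Since $\Phi(\lambda^{pl}M)=0$, we may restrict to $\deg Z<\deg M$. Now $\deg M=sp+\frac{p-1}2-s$, so at most $s$ values of $\deg Z$ are possible. Hence these $Z$ form a space of dimension at most $s$. It cannot map onto the space of all $A$, which has dimension $s+1$.
\end{proof}

\begin{proposition}\label{atoc}
In Theorem \ref{thm-kdv}, (a) implies (c).
\end{proposition}

\begin{proof}
Let $\fp$ be a prime at which $u$ and $F_1$ are integral, with residue field $\mathbb F$. The operator $\p_j^p$ annihilates every integral power series modulo $p$. So by \eqref{frob2},
\[
\Omega_{1,pj}\equiv\p_j^{p-1}\Omega_{1,j}=\p_j^pF_1\equiv0 .
\]
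Restricting to the $x$-axis, we obtain the following equalities in $\mathbb F(x)$:
\begin{equation}\label{vanish}
G_{(pj+1)/2}=0,\qquad j=1,3,5,\dots .
\end{equation}

Let $\kappa=\mathbb F(x^p)$ be the field of constants of $\p$. We use two properties of the solutions $\Gamma=\sum\Gamma_i\lambda^i\in\mathbb F(x)((\lambda^{-1}))$ of the linear equation \eqref{third}. First, the leading coefficient of $\Gamma$ lies in $\kappa$, and so $\Gamma\in\kappa((\lambda^{-1}))\,G$. Second, if $\Gamma_{-1}=0$, then the polynomial part of $\Gamma$ is again a solution.

By \eqref{vanish} with $j=1$, the polynomial part of $\lambda^{(p-1)/2}G$ is a solution. Let $\Gamma=cG$ be a monic polynomial solution of least degree $\ell$, so that $\ell\le(p-1)/2$. By \eqref{quad}, $f=\lambda c^2$ is a monic polynomial in $\kappa[\lambda]$ of degree $2\ell+1$.

We claim that $\Gamma_0,\dots,\Gamma_\ell$ are linearly independent over $\kappa$. Suppose that $\sum a_i\Gamma_i=0$ with $a_i\in\kappa$. The solution $(\sum a_i\lambda^{-i-1})\Gamma$ has no $\lambda^{-1}$ term. So its polynomial part is a solution of degree less than $\ell$, and must vanish. This forces $a_0=\dots=a_{\ell-1}=0$, and then $a_\ell=0$.

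Write $1/c=\sum_{k\ge\ell}s_k\lambda^{-k}$ with $s_k\in\kappa$. Then $G_k=\sum_i\Gamma_is_{k+i}$. By \eqref{vanish} and the claim, $s_k=0$ whenever $k\equiv i+\frac{p+1}2\pmod p$ with $0\le i\le\ell$. Now
\[
f^{(p-1)/2}=\lambda^{(p-1)/2}\,c^p\cdot\frac1c,\qquad c^p\in\kappa((\lambda^{-p})).
\]
So for $0\le i\le\ell$, the polynomial $\lambda^if^{(p-1)/2}$ has no monomial with exponent $\equiv-1\pmod p$. By Lemma \ref{cusp}, $f=(\lambda-\beta)^{2\ell+1}$ over $\bar\kappa$. In other words, the spectral curve is cuspidal.

If $2\ell+1<p$, then $\beta\in\kappa$. In all cases, therefore, $(\lambda-\beta)^{(p-1)/2-\ell}\,\Gamma$ is a polynomial solution over $\mathbb F(x)$. It equals $\phi\,\lambda^{(p-1)/2}G$, where
\[
\phi=(1-\beta^p\lambda^{-p})^{1/2}.
\]
It follows that $\phi P_p$ is polynomial in $\lambda$. Since $P_p=O(\lambda^{(p+1)/2})$ and $\phi=1+O(\lambda^{-p})$, we get $(P_p)_+=\phi P_p$. But $\p_\lambda\phi=0$, and $(P_j|\p_\lambda P_p)\equiv0$ by \eqref{pair}. Thus $\Omega_{j,p}\equiv0$ for all $j$. A second application of \eqref{frob2} gives
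\[
\p^{p-1}\Omega_{1,j}\equiv\Omega_{p,j}\equiv0 . \qedhere
\]
\end{proof}

\subsection{Residues and Darboux transformations}\label{s-res}

Let $\mathcal C$ be the set of $u\in\overline{\mathbb Q}(x)$ such that all finite poles of $u$ have order at most two and all $G_k[u]$ have zero residues. Since $G_1=-u/2$, the poles of such a function have the form $c/(x-x_0)^2+\sum_{i\ge0}b_i(x-x_0)^i$ with $c\ne0$. Call a pole \emph{apparent} if
\[
c=s(s+1)\ \text{ for an integer } s\ge1,\qquad b_1=b_3=\dots=b_{2s-1}=0 .
\]
By the Frobenius method, all solutions of $\psi''=u\psi$ are meromorphic at an apparent pole. From \eqref{third} we get
\begin{equation}\label{bessel}
G_k[c/x^2]=\alpha_kx^{-2k},\qquad \alpha_k=\binom{-1/2}{k}\prod_{i=0}^{k-1}\bigl(c-i(i+1)\bigr).
\end{equation}

\begin{lemma}\label{center}
If $u\in\mathcal C$ has a non-apparent pole at $x_0$, then $u$ is an even function of $x-x_0$. In particular, $u$ has at most one such pole.
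\end{lemma}

\begin{proof}
Suppose that $u$ is not even, and let $b_{2k-1}$ be the first non-zero coefficient of odd index. Give $c$ weight $0$ and $b_i$ weight $i+2$. The residue of $G_{k+1}$ has the odd weight $2k+1$, so it equals $b_{2k-1}$ times a polynomial in $c$.

The variational derivative of $G_{k+1}$ is $-\frac{2k+1}2G_k$, so this polynomial is $-\frac{2k+1}2\alpha_k$. Hence $c=s(s+1)$ with $1\le s\le k-1$, and the pole is apparent.

Finally, a rational function that is even about two different points is periodic, and so is constant.
\end{proof}

If $\tilde u=u-2v'$ is a rational Darboux transform of $u$, then $\tilde L=(\p-v)L(\p-v)^{-1}$. So $G_k[\tilde u]-G_k[u]$ is the residue of a commutator, and
\begin{equation}\label{darboux}
G_k[\tilde u]-G_k[u]\in\p\,\ZZ[\tfrac12][v,v',\dots].
\end{equation}
When the poles of $u$ have order at most two, those of $v$ are simple. Hence $\mathcal C$ is closed under rational Darboux transformations defined over $\overline{\mathbb Q}$.

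\begin{proposition}\label{ctod}
In Theorem \ref{thm-kdv}, (c) implies (d).
\end{proposition}

\begin{proof}
Condition (c) says that, modulo almost every $\fp$, no Laurent expansion of $G_k[u]$ contains an exponent $\equiv-1\pmod p$. In particular, all residues of $G_k[u]$ vanish in characteristic zero.

The part of $G_k$ without derivatives is $\binom{-1/2}{k}u^k$, and its coefficient is prime to $p$ for $k\le(p-1)/2$. This part dominates at infinity if $u$ has degree $d\ge1$, and at a pole of order $d\ge3$.
\begin{itemize}
\item If $u$ has degree $d\ge2$, take a large prime $p\equiv1\pmod d$ and $k=(p-1)/d$. The leading exponent of $G_k$ at infinity is $p-1$.
\item If $u$ has a pole of order $d\ge3$, take a large prime $p\equiv-1\pmod d$ and $k=(p+1)/d$. The leading exponent of $G_k$ at the pole is $-p-1$.
\end{itemize}
Both cases contradict (c). So $u\in\mathcal C$, and
\[
u=bx+a+\sum_i\frac{c_i}{(x-x_i)^2}.
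\]

Suppose that $b\ne0$. Then $u$ is not even about any point, so all its poles are apparent. The vanishing of the coefficient $b_1$ at $x_i$ reads $b=2\sum_{j\ne i}c_j(x_i-x_j)^{-3}$. Multiplying by $c_i$ and summing, we get $b\sum c_i=0$. Since each $c_i$ is positive, there are no poles.

Now suppose that $b=0$. Subtracting a constant, we may assume that $a=0$; the set $\mathcal C$ is preserved, by \eqref{shift} below. Move the non-apparent pole to the origin. If there is none, move a regular point there. Write
\[
u\sim\frac{B^2-1/4}{x^2}\quad(x\to0),\qquad u\sim\frac{A^2-1/4}{x^2}\quad(x\to\infty).
\]
If $u$ has no apparent pole, then $u=c/x^2$ and we are done. Otherwise $A^2-B^2$ is an integer that is at least $2$.

The monodromy of $\psi''=u\psi$ is generated by a loop around the origin, so $A\equiv\pm B\pmod\ZZ$. These two facts force $A$ and $B$ to be rational, and we may take $A\ge\sqrt2$. The Frobenius solution $\psi\sim x^{1/2-A}$ at infinity is an eigenvector of the monodromy. So $\psi$ is $x^{1/2-A}$ times a rational function, and $v=\psi'/\psi$ is rational.

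The transform $u-2v'$ lies in $\mathcal C$ and vanishes at infinity, with $A$ replaced by $A-1$. This step can be repeated as long as there is an apparent pole. It can be performed only finitely many times, so we reach a translate of some $c/x^2$. Darboux transformations are invertible, and (d) follows.
\end{proof}

\subsection{End of the proofs}

\emph{Proof of Theorem \ref{thm-kdv}.} Clearly (b) implies (a). By Propositions \ref{atoc} and \ref{ctod}, it remains to deduce (b) from (d). If $u$ has degree one, this is Theorem \ref{thm-top}.

For the other potentials, consider the following property: there is a finite set of primes outside of which every $G_k[u]$ has a rational primitive of Gauss norm at most $1$. It holds for $c/x^2$, by \eqref{bessel} and the relation
\[
\frac{1}{1-2k}\binom{-1/2}{k}=\binom{1/2}{k}\in\ZZ[\tfrac12].
\]
It is preserved by translations, and by rational Darboux transformations because of \eqref{darboux}. It is also preserved by adding a constant, since
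\begin{equation}\label{shift}
G_k[u+a]=\sum_{i=0}^k\binom{k-1/2}{i}(-a)^i\,G_{k-i}[u].
\end{equation}

Let $\Delta$ be the monic denominator of $u$. Enlarge $\OO$ so that $\Delta\in\OO[x]$ and $\Delta(0)$ is a unit. By Gauss's lemma the primitives then lie in $\OO[x,\Delta^{-1}]\subset\OO[[x]]$. Proposition \ref{prop} gives (b). \qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor-wk}.} Domrin \cite{Do1,Do2} proved that every local holomorphic solution of the KdV equation extends meromorphically to the whole $x$-plane, with trivial monodromy at all poles. By (ii), this applies to $u(x)$.

Borel's theorem \cite{Bor} states that a power series with integer coefficients is rational if it extends meromorphically to a disc of radius greater than $1$. So $u(x)$ is rational, by (i). By Proposition \ref{atoc} it satisfies (c), and we follow the proof of Proposition \ref{ctod}.

Either $u$ has degree one, or we may subtract a constant and start the Darboux reduction. In the second case all solutions of $\psi''=u\psi$ are meromorphic. Each $\psi$ used in the reduction is therefore rational, and the solutions remain meromorphic at every step. So the reduction ends at a potential $c/x^2$ with $c=s(s+1)$, $s\in\ZZ$. Thus $u$ is obtained from $0$ by rational Darboux transformations, that is, it is an Adler--Moser potential. \qed

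\end{document}
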